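\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\O{\mathcal O}

\begin{document}

\title[Riccati foliations and Fano $3$-folds]
{Riccati foliations and foliations with trivial canonical bundle on Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Loray--Pereira--Touzet classification of codimension one foliations with trivial canonical bundle on Fano $3$-folds of Picard rank one. Riccati foliations on families of lines and conics replace stability arguments and reduction to positive characteristic.
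\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano $3$-fold whose Picard group is generated by an ample line bundle $\O_X(1)$. Its index $r$ is defined by $KX=\O_X(-r)$. A codimension one foliation $\F$ on $X$ has trivial canonical bundle when it is given by a form $\omega\in H^0(X,\Omega^1_X(r))$ with $\omega\wedge d\omega=0$ and without divisorial zeros. These forms make up a locally closed subset
\[
\Fol(X)\subset \P H^0(X,\Omega^1_X(r)).
\]
Cerveau and Lins Neto \cite{CLN} found the six irreducible components of $\Fol(\P^3)$. The main result of Loray, Pereira and Touzet in \cite{LPT1} settles all the other cases.

\begin{thm}\label{T:main}
Suppose $X\neq\P^3$. If $X$ appears in Table \ref{Tab}, the irreducible components of $\Fol(X)$ are those listed there. Otherwise $\Fol(X)$ is empty.
\end{thm}

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
{\bf Manifold} & {\bf Component} & {\bf Dimension}\\
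\hline
Quadric $Q^3$ (index $3$) & $\Rat(1,2)$ & $16$\\
 & $\Log(1,1,1)$ & $13$\\
 & $\Aff$ & $8$\\
\hline
Index $2$, degree $d=1,2,3,4$ & $\Rat(1,1)$ & $2d$\\
\hline
$X_5$ (index $2$, degree $5$) & $\Rat(1,1)$ & $10$\\
 & $\Aff$ & $1$\\
\hline
Mukai--Umemura $3$-fold (index $1$) & $\Aff$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The components of $\Fol(X)$. They are defined in \S\ref{S:families} and Example \ref{E:aff}.}\label{Tab}
\end{table}

The first two dimensions are printed as $17$ and $14$ in the arXiv version of \cite{LPT1}; the count in Section \ref{S:Q} gives $16$ and $13$. The case of $\P^3$ is quoted in \cite{LPT1} from \cite{CLN}, and we neither use nor reprove it.

Our purpose is to give a simpler proof of Theorem \ref{T:main}. Its core is the following statement.

\begin{thm}\label{T:key}
Let $X\ne\P^3$ and $\F\in\Fol(X)$. If $H^0(X,T\F)=0$, then $r\geq2$ and $\F\in\Rat(1,r-1)$.
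\end{thm}

The idea is that on a line or a conic the form $\omega$ has almost no room to vanish. Hence $\F$ becomes a Riccati foliation on a suitable family of such curves. This forces the existence of an invariant surface, and one invariant surface suffices to integrate $\F$.

\subsection{Relation to earlier work}
The proof in \cite{LPT1} rests on a structure theorem from an early version of \cite{LPT2}, obtained by reduction modulo $p$. It also uses Harder--Narasimhan filtrations, the Miyaoka--Bogomolov--McQuillan theorem, Wahl's theorem, and the work of Jahnke and Radloff on $H^0(X,\Omega^1_X(1))$. None of these is needed here. Like \cite{LPT1}, we do use the list of Fano $3$-folds with vector fields and the double projection from a line. For the cubic and for $X_5$, a proof by explicit computation was given by Mayanskiy \cite{May}.

The closest precedent for Section \ref{S:inv} is \cite[Section 6]{LPT2}, continued in \cite{LPT3}, where transverse projective structures are obtained by deforming rational curves along a foliation. In our situation the structure is visible at once. That it descends under dominant maps is known \cite[Lemma 6.2]{LPT2} and goes back to Casale.

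Several devices come from \cite{LPT1}: the $2$-form attached to an invariant surface, the use of Halphen's theorem, the division lemma, the comparison of vector fields with those of $X_5$, and the study of subalgebras of $\mathfrak{so}_5$. We prove what we need of each. The orbifold proof of Halphen's theorem is folklore, and Albanese maps are a familiar tool for transversely affine foliations, cf.\ \cite{CP}.

\subsection{Plan of the paper}
Section \ref{S:basic} fixes notation and states the results we quote. Sections \ref{S:inv} and \ref{S:int} prove Theorem \ref{T:key}. Section \ref{S:vf} concerns vector fields. Theorem \ref{T:main} is proved in Section \ref{S:Q} for the quadric and in Section \ref{S:low} for the remaining $3$-folds. Section \ref{S:poisson} derives the consequence for Poisson structures.

\section{Background}\label{S:basic}

From now on $X\neq\P^3$. Thus $r\le3$, with equality only for $Q^3$. We write $\F$ for an element of $\Fol(X)$, $\omega$ for a form defining it, and $Z$ for the zero set of $\omega$. Invariant surfaces are always algebraic.

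\subsection{Forms and bivectors}
Let $\widehat X$ be the total space of $\O_X(-1)$ minus its zero section, and let $R$ be its radial vector field. Sections of $\Omega^p_X(k)$ are the $p$-forms on $\widehat X$ which are homogeneous of degree $k$ and killed by $i_R$. In particular $i_Rd\omega=r\omega$.

We identify $\Omega^2_X(r)$ with $TX$, and $\Omega^1_X(r)$ with $\bigwedge^2TX$. Let $\pi$ be the bivector corresponding to $\omega$. If the vector field $v$ corresponds to the $2$-form $\theta$, then each of the conditions $\omega(v)=0$, $\theta\wedge\omega=0$ and $v\wedge\pi=0$ says that $v$ is tangent to $\F$.

\subsection{Rational and logarithmic forms}\label{S:families}
For $b=r-1\geq1$, let $\Rat(1,b)$ be the set of classes of forms
\[
f\,dg-b\,g\,df,\qquad 0\ne f\in H^0(\O_X(1)),\quad g\in H^0(\O_X(b))\setminus\C f^b .
\]
It is the image of a projective bundle over $\P H^0(\O_X(1))$, so it is closed and irreducible. Its members have the first integral $g/f^b$.

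On $Q^3$, let $\Log(1,1,1)$ be the closure of the set of classes of forms
\[
x_0x_1x_2\sum_{j=0}^2\lambda_j\frac{dx_j}{x_j},\qquad x_j\in H^0(\O_{Q^3}(1)),\quad \sum\lambda_j=0 .
\]
This is exactly the set of pull-backs of nonzero sections of $\Omega^1_{\P^2}(3)$ under linear projections $Q^3\dashrightarrow\P^2$. Indeed, the latter set is closed, being the image of a projective bundle over a Grassmannian. Moreover $\Omega^1_{\P^2}(3)=T\P^2$, and the diagonalizable vector fields, which are dense, give the forms above.

In Table \ref{Tab} all families are understood to be intersected with $\Fol(X)$.

\subsection{Quoted results}
We use the following facts about $X$, none of which involves foliations.

\begin{itemize}
\item[(F1)] $X$ is simply connected, $H^0(\O_X(1))\neq0$, and $H^1(\O_X(k))=0$ for all $k$. If $r=2$, the degree $d=c_1(\O_X(1))^3$ is at most $5$ and $h^0(\O_X(1))=d+2$. See \cite{IP}.

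\item[(F2)] If $r\le2$, then $X$ is covered by rational curves of anticanonical degree $2$: lines if $r=2$, conics if $r=1$. See \cite[Chapters 3 and 4]{IP} and \cite{HM}.

\item[(F3)] If $r\le 2$ and $H^0(X,TX)\neq0$, then $X=X_5$ or $X$ has index $1$ and genus $12$. The Lie algebra $H^0(X,TX)$ is $\mathfrak{sl}_2$ for $X_5$ and for the Mukai--Umemura $3$-fold, and has dimension one in the other cases \cite[Theorem 1.1.2]{KPS}. The system $|\O(1)|$ embeds $X_5$ equivariantly in $\P(\Sym^6\C^2)$ \cite{MU}.

\item[(F4)] If $X$ has index $1$ and genus $12$, it contains lines. The blow-up $\widetilde X$ of any line $L$ admits a flop to the blow-up of $X_5$ along a smooth curve. Each flopping curve is the strict transform of a line meeting $L$ or the negative section of the exceptional divisor. See \cite[\S4.3]{IP} and \cite[\S5.2]{KPS}.
\end{itemize}

We also use two general facts about a smooth affine variety $M$. If $H^1(M,\C)=0$, every closed regular $1$-form on $M$ is the differential of a regular function \cite{Gro}. If $H^1(M,\C)\neq0$, the quasi-Albanese map is a nonconstant morphism from $M$ to a semi-abelian variety, and it pulls invariant $1$-forms back to logarithmic $1$-forms \cite{Iit,Fuj}. Here a logarithmic form is a regular form on $M$ with at worst logarithmic poles at infinity.

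\section{Invariant surfaces}\label{S:inv}

\subsection{Riccati foliations}
We write $\{u,x\}$ for the Schwarzian derivative of $u$ with respect to $x$.

\begin{lemma}\label{L:riccati}
Let $S$ be a smooth algebraic surface and $e:S\times\P^1\to X$ a dominant morphism. If $e^*\F$ is everywhere transverse to the curves $\{s\}\times\P^1$, then $\F$ has an invariant surface.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate on $\P^1$, and let $x$ be a submersive first integral of $\F$ on a foliation chart $U\subset X\setminus Z$. On $e^{-1}(U)$ put $y=x\circ e$ and
\[
\{t,y\}=-\{y,t\}/(\partial_ty)^2 ,
\]
all derivatives being taken along $\P^1$. This function is meromorphic on the preimage of $U$ in any smooth compactification of $S\times\P^1$ to which $e$ extends. Its average over the general fibers of $e$ is therefore a meromorphic function $\sigma_x$ on $U$.

By transversality, over a small ball of $S$ the foliation $e^*\F$ has a first integral $\tau$ which is a M\"obius function of $t$ on each $\{s\}\times\P^1$. Near a general point $\tau$ is a function of $y$ alone, and hence so is $\{t,y\}=\{\tau,y\}$. It follows that $\sigma_x$ is a function of $x$ alone. For another local first integral $x'$, averaging the chain rule for Schwarzians gives
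\begin{equation}\label{E:cocycle}
\sigma_x\,dx^2=\sigma_{x'}\,dx'^2+\{x',x\}\,dx^2 .
\end{equation}
So the polar sets of the $\sigma_x$ glue to an invariant analytic hypersurface of $X\setminus Z$. If it is not empty, its closure is algebraic by the theorems of Remmert--Stein and Chow, since $\dim Z\le1$.

Suppose it is empty. By \eqref{E:cocycle}, the local solutions $u(x)$ of $\{u,x\}=\sigma_x$ are $\P^1$-valued first integrals, any two of which differ by a M\"obius transformation. As $X\setminus Z$ is simply connected, they continue to all of $X\setminus Z$, and then extend meromorphically across $Z$. We obtain a nonconstant rational first integral, whose fibers are invariant surfaces.
\end{proof}

\subsection{Lines and conics}

\begin{prop}\label{P:surface}
If $H^0(X,T\F)=0$, then $\F$ has an invariant surface.
\end{prop}

\begin{proof}
Suppose $r\le2$. A general member $f:\P^1\to X$ of a maximal covering family as in (F2) is free and avoids $Z$ \cite[II.3.7, II.3.11]{Kol}. It does not lie in a leaf, since Bott's connection would then make the degree two bundle $f^*\O_X(r)$ flat. Thus $f^*\omega$ is a nonzero section of $\Omega^1_{\P^1}(2)=\O_{\P^1}$, and it vanishes nowhere. Lemma \ref{L:riccati} applies to a general two-dimensional subfamily.

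Now let $X=Q^3$. The set $Z$ contains an irreducible curve $\Gamma$. Otherwise some hyperplane section would avoid $Z$, whereas $c_1(\O_X(3))^2$ is zero on $X\setminus Z$ by Bott's vanishing theorem.

The pairs $(p,\ell)$, with $p\in\Gamma$ and $\ell\subset Q^3$ a line through $p$, form an irreducible surface. These lines cover $Q^3$, because every tangent hyperplane meets $\Gamma$. Over a dense open subset $S$ we parametrize them by a morphism $e:S\times\P^1\to Q^3$ sending $S\times\{\infty\}$ to $\Gamma$. Then $e^*\omega$ vanishes along $S\times\{\infty\}$. After division by an equation of this divisor, its restriction to each $\{s\}\times\P^1$ is again a section of $\Omega^1_{\P^1}(2)$. If this section is nonzero for some $s$, we shrink $S$ and apply Lemma \ref{L:riccati}. So we may assume that every line meeting $\Gamma$ is tangent to $\F$.

If $\Gamma$ were a line, spanned by $p,p'\in\C^5$, the element $x\mapsto\langle x,p\rangle p'-\langle x,p'\rangle p$ of $\mathfrak{so}_5=H^0(Q^3,TQ^3)$ would be tangent to these lines, hence to $\F$. So $\Gamma$ is not a line. Two general points of $\Gamma$ are then not orthogonal, and the chords of $\Gamma$ contained in $Q^3$ do not cover $Q^3$. The tangent hyperplane at a general point $x$ meets $\Gamma$ in $\deg\Gamma\ge2$ distinct points, by Kleiman's transversality theorem. Hence $x$ lies on at least two lines of the family.

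Fix a general line $\ell$ of the family. The other lines of the family through general points of $\ell$ sweep out a surface. Away from $Z$ they all lie in the leaf containing $\ell\setminus Z$, so this surface is invariant.
\end{proof}

\section{First integrals}\label{S:int}

Throughout this section we assume $H^0(X,T\F)=0$. Let $D=\{h=0\}$ be a reduced and irreducible invariant surface, with $h\in H^0(\O_X(k))$. The $2$-form $\theta=d\omega-\frac rk\frac{dh}h\wedge\omega$ is holomorphic on $\widehat X$, and it satisfies $i_R\theta=0$ and $\theta\wedge\omega=0$. It is thus a vector field tangent to $\F$, and must vanish:
\begin{equation}\label{E:closed}
d\omega=\frac rk\,\frac{dh}h\wedge\omega .
\end{equation}

\subsection{Existence of a first integral}

\begin{lemma}\label{L:integral}
The foliation $\F$ has a nonconstant rational first integral.
\end{lemma}

\begin{proof}
Proposition \ref{P:surface} provides a surface $D$ as above. The affine variety $M=\{h=1\}\subset\widehat X$ is an \'etale cover of $X\setminus D$ with group $\mu_k$. It suffices to find a first integral on $M$, since we can then take the symmetric functions of its translates. By \eqref{E:closed} the form $\omega|_M$ is closed. If $H^1(M,\C)=0$, it is exact and we are done.

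Otherwise it suffices to show that the quasi-Albanese map of $M$ is constant on the leaves. We check that $\eta\wedge\omega|_M=0$ for every logarithmic $1$-form $\eta$ on $M$. We may assume that $\eta$ is an eigenvector of $\mu_k$. It is then the restriction to $M$ of a section $\eta'$ of $\Omega^1_X(-j)$ over $X\setminus D$, for some $0\le j<k$.

Near a general point of $D$, trivialize $\O_X(1)$ and take coordinates $(x,y,z)$ with $h=x$. The cover is given by $x=t^k$, and
\[
\eta'=A\,\frac{dx}x+B\,dy+C\,dz,\qquad \eta=t^j\Big(kA\,\frac{dt}t+B\,dy+C\,dz\Big).
\]
As $\eta$ is logarithmic and $j<k$, the functions $A,B,C$ have no pole along $x=0$. Since $D$ is invariant, $\eta'\wedge\omega$ has no pole along $D$ either. It is therefore a global section of $T\F(-j)$. This sheaf embeds in $T\F$, so $\eta'\wedge\omega=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:key}}
By Lemma \ref{L:integral} and Stein factorization, the rational first integrals of $\F$ form the function field of a curve. This curve is rational because $X$ has no holomorphic $1$-forms. Let $\varphi:X\dashrightarrow\P^1$ generate the field.

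\emph{Every fiber of $\varphi$ has irreducible support.} Suppose that $h$ and $h'$, of degrees $k$ and $k'$, define distinct components of one fiber. Applying \eqref{E:closed} to both shows that $h^{k'}/h'^{k}$ is a first integral. As a function of $\varphi$ it would have a zero and a pole at the same point.

\emph{At most two fibers are multiple.} Suppose that the fibers over $c_1,c_2,c_3\in\C$ have multiplicities $m_1,m_2,m_3\ge2$. Let $B\to\P^1$ be the universal cover of the orbifold with these three cone points, so that $B$ is the sphere, the plane or the disc. Let $X^\circ$ be the complement of the base locus of $\varphi$. Along the $j$-th fiber in $X^\circ$, the function $\varphi-c_j$ is locally an $m_j$-th power. Hence the germs of lifts of $\varphi$ to $B$ form an unramified covering of $X^\circ$.

As $X^\circ$ is simply connected, there is a global lift $\psi:X^\circ\to B$. Holomorphic functions on $X^\circ$ are constant, so $B=\P^1$. Then $\psi$ is a rational first integral, and $\varphi$ is a rational function of $\psi$ of degree greater than one. This contradicts the choice of $\varphi$.

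We may now place the multiple fibers over $0$ and $\infty$. Then $\varphi=g^q/f^p$, where $f$ and $g$ are irreducible of degrees $a\le b$ and $pa=qb$. All other fibers are reduced. So the form $af\,dg-bg\,df$, a constant multiple of $fg\,d\varphi/\varphi$, has no divisorial zeros. Hence it is a constant multiple of $\omega$, and $a+b=r$. Since $r\le3$, we get $a=1$ and $b=r-1\geq 1$. \qed

\section{Vector fields}\label{S:vf}

\subsection{Zeros and division}

\begin{lemma}\label{L:zeros}
A nonzero vector field $v$ on $X$ has no divisorial zeros. If $r\le2$, it has finitely many zeros.
\end{lemma}

\begin{proof}
On $Q^3$ the zeros of $v\in\mathfrak{so}_5$ lie in its projectivized eigenspaces. These have dimension at most two, and $Q^3$ contains no plane. By (F3), two cases remain.

Let $X=X_5$. Then $\Sym^6\C^2$ is a cyclic $\C[v]$-module, so the eigenspaces of $v$ on all its subquotients are lines. Therefore $v$ has finitely many zeros. The same holds for the lift of $v$ to the blow-up of a smooth invariant curve $C$. Indeed, the zeros above a zero $p\in C$ are the eigenlines in the normal space of $C$ at $p$, and up to a shift of eigenvalues this space is such a subquotient.

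Let $X$ have index $1$ and genus $12$, and suppose that $v$ vanishes on an irreducible curve $\Gamma$. By Borel's fixed point theorem, $v$ preserves some line $L$. For any such $L$, the field $v$ lifts to $\widetilde X$, extends across the flop of (F4), and descends to $X_5$. By the previous paragraph, every curve of zeros on $\widetilde X$ is a flopping curve. In particular $\Gamma$ is a line, and we may take $L=\Gamma$.

Now $v$ is tangent to the fibers of the exceptional divisor $E\to L$. So it vanishes on all of $E$ or on a divisor in $|-K_{E/L}|$. Here $E=\mathbb F_n$ with $n$ odd, since the normal bundle of $L$ has degree $-1$. The class $-K_{E/L}$ is twice the negative section plus $n$ fibers. Thus $v$ vanishes on a curve of $E$ other than the negative section, which is a contradiction.
\end{proof}

\begin{lemma}\label{L:division}
Let $v$ be a vector field with finitely many zeros. If $\beta\in H^0(\bigwedge^2TX\otimes\O_X(k))$ and $v\wedge\beta=0$, then $\beta=v\wedge w$ for some $w\in H^0(TX(k))$.
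\end{lemma}

\begin{proof}
The Koszul complex $0\to\O_X\to TX\to\bigwedge^2TX\to\bigwedge^3TX$ of $v$ is exact, and $H^1(\O_X(k))=0$.
\end{proof}

If $\pi=v\wedge w$, then $v$ and $w$ form a basis of $T\F$ outside $Z$. In that case $H^0(X,T\F)=\langle v,w\rangle$ is a two-dimensional Lie algebra.

\subsection{The affine foliations}

\begin{example}\label{E:aff}
Let $X$ be $Q^3$, $X_5$ or the Mukai--Umemura $3$-fold. Each carries an action of $\mathfrak{sl}_2$; for $Q^3$ we take the one given by $\C^5=\Sym^4\C^2$. Let $\mathfrak b=\langle s,n\rangle$, with $[s,n]=n$, be a Borel subalgebra of $\mathfrak{sl}_2$.

The field $n$ has finitely many zeros, by Lemma \ref{L:zeros} or, on $Q^3$, because it has a single Jordan block. Hence $s\wedge n\ne0$. If $s\wedge n$ vanished on a surface of degree $k$, Lemma \ref{L:division} would give a nonzero section of $TX(-k)$, contrary to Lemma \ref{L:zeros}. So $s\wedge n$ defines a foliation $\F_{\mathfrak b}\in\Fol(X)$ with $H^0(X,T\F_{\mathfrak b})=\mathfrak b$. We let $\Aff$ be the closure of its orbit under $\Aut^0(X)$.

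The algebra $\mathfrak b$ is its own normalizer in $H^0(X,TX)$. This is clear in $\mathfrak{sl}_2$. In $\mathfrak{so}_5$ the normalizer of $\C n$ is $\langle s,n,n^3\rangle$, and $[s,n^3]=3n^3$. Therefore $\Aff$ has dimension $8$ on $Q^3$ and dimension $1$ in the other two cases.

On $Q^3$ and $X_5$ we have $\F_{\mathfrak b}\notin\Rat(1,b)$, where $b=r-1$. Otherwise $\mathfrak b$ would preserve the surface $\{f=0\}$ and the function $g/f^b$. Then $f$ would be a highest weight vector of the irreducible module $H^0(\O_X(1))$, and $g$ would have the weight of $f^b$. This forces $g\in\C f^b$.
\end{example}

\section{Foliations on the quadric}\label{S:Q}

A nonzero element of $\mathfrak{so}_5$ has rank two or four as an endomorphism of $\C^5$.

\begin{prop}\label{P:two}
A foliation $\F\in\Fol(Q^3)$ lies in $\Log(1,1,1)$ if and only if it is tangent to a vector field of rank two.
\end{prop}

\begin{proof}
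Up to scalars, the elements $v$ of rank two correspond to the lines $\P(\operatorname{im}v)\subset\P^4$. The field $v$ is tangent to the fibers of the projection $\Phi:Q^3\dashrightarrow\P^2$ from that line. By \S\ref{S:families}, this proves the ``only if'' part.

Conversely, let $v$ be tangent to $\F$. The general fiber of $\Phi$ is a smooth conic or a line, so $\F=\Phi^*\mathcal G$ for a foliation $\mathcal G$ on $\P^2$. The pull-back of the generator of $\Omega^2_{\P^2}(3)$ is a nonzero vector field on $Q^3$. By Lemma \ref{L:zeros}, $\Phi$ is therefore a submersion outside a set of codimension two. Hence $\Phi^*N\mathcal G=N\F=\O_{Q^3}(3)$, and $\omega$ is the pull-back of a section of $\Omega^1_{\P^2}(3)$.
\end{proof}

\begin{prop}\label{P:four}
If $\mathfrak g=H^0(Q^3,T\F)$ is nonzero and has no element of rank two, then $\F$ is conjugate to $\F_{\mathfrak b}$.
\end{prop}

\begin{proof}
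Take $0\neq v\in\mathfrak g$. We first show that $\pi=v\wedge w$ for some vector field $w$. If the eigenspaces of $v$ are lines, this follows from Lemma \ref{L:division}. Otherwise, as $v$ has rank four, we may assume $v=\diag(0,1,1,-1,-1)$.

The flow of $v$ preserves $\F$, so $\omega$ is an eigenvector of $v$, of some integer weight $m$. Replacing $v$ by $-v$ if necessary, we assume $m\ge0$. Let $x_1,x_2$ be the coordinates of weight $1$. The form $\alpha=x_1dx_2-x_2dx_1$ has weight $2$, kills $v$, and has no divisorial zeros. Let $W$ be the space of $\eta\in H^0(\Omega^1_{Q^3}(3))$ of weight $m$ with $\eta(v)=0$. For $\eta\in W$ we have
\[
\eta\wedge\alpha=P_\eta\,v\quad\text{in } H^0(\Omega^2_{Q^3}(5))=H^0(TQ^3(2)),
\]
where $P_\eta$ is a quadratic form of weight $m+2$. If $P_\eta=0$, then $\eta=l\alpha$ with $l$ a linear form of weight $m-2$.

Since $\omega$ has no divisorial zeros, $P_\omega\neq0$, and this forces $m=0$. No nonzero linear form has weight $-2$, so $\eta\mapsto P_\eta$ embeds $W$ in $\langle x_1^2,x_1x_2,x_2^2\rangle$. The bivectors $v\wedge w$, with $w$ in the centralizer $\mathfrak{gl}_2$ of $v$, already form a three-dimensional subspace of $W$. So $\pi$ is one of them.

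Thus $\mathfrak g$ has dimension two, and it lies in a Borel subalgebra of $\mathfrak{so}_5$. If it met the nilradical trivially, it would be abelian and contain a regular semisimple element. It would then be a Cartan subalgebra, and these contain elements of rank two. Hence $\mathfrak g$ has an ideal spanned by a nonzero nilpotent element. This element has rank four, so up to conjugation it is the element $n$ of Example \ref{E:aff}, and $\mathfrak g\subset\langle s,n,n^3\rangle$. As $n^3$ has rank two, $\mathfrak g=\langle s+cn^3,n\rangle$ for some $c\in\C$. Conjugation by $\exp(cn^3/3)$ takes this algebra to $\mathfrak b$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:main} for $Q^3$}
By Theorem \ref{T:key} and the two propositions, $\Fol(Q^3)$ is covered by the closed irreducible sets $\Rat(1,2)$, $\Log(1,1,1)$ and $\Aff$.

For general $f$ and $g$, the only non-reduced member of the pencil $\langle f^2,g\rangle$ is $f^2$. The corresponding form thus lies in $\Fol(Q^3)$, and it determines $[f]\in\P^4$ and $[g]\in\P(H^0(\O_{Q^3}(2))/\C f^2)=\P^{12}$. So $\dim\Rat(1,2)=16$.

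A general logarithmic form also lies in $\Fol(Q^3)$. Its only invariant surfaces are the three surfaces $\{x_j=0\}$, since a general diagonal vector field on $\P^2$ has only three invariant algebraic curves. So $\dim\Log(1,1,1)=3\cdot4+1=13$, and $\Log(1,1,1)\not\subset\Rat(1,2)$.

Finally, $\dim\Aff=8$ and $\F_{\mathfrak b}\notin\Rat(1,2)$ by Example \ref{E:aff}. All nonzero elements of $\mathfrak b$ have rank four, so $\F_{\mathfrak b}\notin\Log(1,1,1)$ by Proposition \ref{P:two}. Hence none of the three sets contains another. \qed

\section{Foliations on $3$-folds of index one and two}\label{S:low}

\subsection*{Proof of Theorem \ref{T:main} for $r\le2$}
If $H^0(X,T\F)=0$, then $r=2$ and $\F\in\Rat(1,1)$ by Theorem \ref{T:key}. Otherwise Lemmas \ref{L:zeros} and \ref{L:division} give $\pi=v\wedge w$, so $H^0(X,T\F)$ is a two-dimensional Lie algebra. By (F3), $X$ is then $X_5$ or the Mukai--Umemura $3$-fold, and this algebra is a Borel subalgebra of $\mathfrak{sl}_2$. Thus $\F\in\Aff$.

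When $r=2$, all members of $|\O_X(1)|$ are reduced and irreducible. So every pencil in this system defines an element of $\Fol(X)$, and distinct pencils define distinct foliations. Hence $\Rat(1,1)$ is the bijective image of the Grassmannian $\operatorname{Gr}(2,d+2)$, and has dimension $2d$. By Example \ref{E:aff}, $\Aff$ is a curve, and on $X_5$ it is not contained in $\Rat(1,1)$. \qed

\section{Poisson structures}\label{S:poisson}

Nonzero Poisson structures on $X$ correspond to nonzero integrable sections of $\Omega^1_X(r)$, divisorial zeros being allowed. We recover \cite[Theorem 9.1]{LPT1} for $X\neq\P^3$.

\begin{cor}
The irreducible components of the projective variety of Poisson structures on $X$ are the closures of those of $\Fol(X)$.
\end{cor}

\begin{proof}
Consider an integrable form $f\omega'$, where $\omega'\in H^0(\Omega^1_X(j))$ has no divisorial zeros and $j<r$. We have $j\ge1$ because $H^0(\Omega^1_X)=0$. So $r\geq2$ and $X$ is covered by lines. As in the proof of Proposition \ref{P:surface}, $\omega'$ restricts to a nonzero section of $\Omega^1_{\P^1}(j)$ on a general line. Hence $j=2$, $X=Q^3$, and $f$ is linear.

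Now $H^0(\Omega^1_{Q^3}(2))=\bigwedge^2H^0(\O_{Q^3}(1))$. An element of rank four is the pull-back of a contact form under a dominant map to $\P^3$, so it is not integrable. Therefore $f\omega'=f(x_0dx_1-x_1dx_0)$ for some linear forms $x_0,x_1$. This form lies in $\Log(1,1,1)$ by \S\ref{S:families}.
\end{proof}

\end{document}
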